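\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp Khinchin constants for spherical sums of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the $L_q$--$L_2$ Khinchin inequality for sums of $n$ independent random vectors uniform on the unit sphere in $\R^d$, for every $n$, every $d\geq4$ and every $-(d-2)\leq q<2$. It is attained either by two equal weights or by $n$ equal weights. For $d=4$ and for all sufficiently large $d$, the result holds in the whole range $-(d-1)<q<2$. This strengthens both main theorems of Chasapis, Singh and Tkocz, and determines the maximal block sections of powers of Euclidean balls.
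\end{abstract}

\maketitle

\begin{footnotesize}
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 52A20, 33C10.

\noindent {\em Key words.} Khinchin inequality, negative moments, spherical sums, Bessel function, block sections.
\end{footnotesize}

\section{Introduction}

The best constant in a Khinchin-type inequality is often a Gaussian moment. It is then approached only as the number of summands tends to infinity, and one may ask for the best constant for sums of a given length. Majorisation answers this when the moment is a Schur-monotone function of the squared weights. This paper answers it for spherical sums in a range where majorisation fails.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on the unit sphere $S^{d-1}$ of the Euclidean space $(\R^d,|\cdot|)$. Write $\|X\|_q=(\E|X|^q)^{1/q}$ and $\|X\|_0=e^{\E\log|X|}$. For $-(d-1)<q<2$ and $n\geq2$, put
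\[
c_d(q,n)=\min\Big\{\Big\|\sum_{k=1}^na_k\xi_k\Big\|_q:\ \sum_{k=1}^na_k^2=1\Big\},\qquad c_d(q)=\lim_{n\to\infty}c_d(q,n).
\]
The natural candidates for extremisers are the sums $S_n=(\xi_1+\dots+\xi_n)/\sqrt n$. They converge in law to $S_\infty=Z/\sqrt d$, where $Z$ is standard Gaussian in $\R^d$.

\subsection{Known results}
The formula
\begin{equation}\label{eq:free}
c_d(q)=\min\{\|S_2\|_q,\|S_\infty\|_q\}
\end{equation}
is Haagerup's theorem \cite{Haa} when $d=1$. It was proved for $d=2$ in \cite{KK,Ko,RTW}, and for $d=3$, $q>-1$ in \cite{LO,CGT,CKT}. The closest work to ours is by Chasapis, Singh and Tkocz \cite{CST}. Their Theorem~1 says that $c_d(q)=\|S_\infty\|_q$ for $d\geq5$ and $-(d-4)\leq q<0$. Their Theorem~2 says that $c_4(q)$ equals $\|S_\infty\|_q$ for $-2\leq q<0$ and $\|S_2\|_q$ for $-3<q\leq-2$. Tang and Tkocz \cite{TT} have recently announced the value of $c_d(q)$ for $d\geq5$ and $-(d-2)\leq q\leq-2$.

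For $d\geq4$ and $-(d-4)\leq q<2$, the quantity $\|\sum a_k\xi_k\|_q$ is Schur-convex in $(a_k^2)$. This is due to \cite{BC,KK} for $q\geq0$ and is Theorem~6 of \cite{CST} for $q<0$. In that range, therefore, $c_d(q,n)=\|S_n\|_q$. Below it, the results quoted above give $c_d(q,n)$ only when $c_d(q)=\|S_2\|_q$. For random signs, the problem with fixed $n$ is highlighted in \cite{BE}.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
Let $d\geq4$ and $-(d-2)\leq q<2$. For every $n\geq2$,
\begin{equation}\label{eq:main}
c_d(q,n)=\min\{\|S_2\|_q,\|S_n\|_q\}.
\end{equation}
\end{theorem}

In all but finitely many dimensions we also reach the remaining exponents.

\begin{theorem}\label{thm:all}
There is an absolute constant $d_0$ such that, if $d=4$ or $d\geq d_0$, then \eqref{eq:main} holds for every $-(d-1)<q<2$ and every $n\geq2$.
\end{theorem}

Thus \eqref{eq:free} is, in these ranges, the limit of an identity valid for each $n$. We expect \eqref{eq:main} to hold also for $5\leq d<d_0$ and $-(d-1)<q<-(d-2)$. We do not prove this, and we have not computed $d_0$.

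\subsection{Relation to volume}
Let $\B^k$ be the Euclidean unit ball in $\R^k$. For a unit vector $a\in\R^n$, let $H_a=\{z\in(\R^k)^n:\sum a_jz_j=0\}$. Take $d=k+2$. The projections $U_j$ of the $\xi_j$ onto $\R^k$ are uniform on $\B^k$, so $\sum a_jU_j$ has the law of $|\sum a_j\xi_j|U$, with $U$ independent and uniform on $\B^k$. Evaluating its density at the origin gives the known formula
\[
\vol_{k(n-1)}\big((\B^k)^n\cap H_a\big)=\vol_k(\B^k)^{n-1}\,\E\Big|\sum_{j=1}^na_j\xi_j\Big|^{-k}.
\]
The best upper bound on this expectation that is independent of $n$ is due to Oleszkiewicz and Pe\l czy\'nski \cite{OP} for $k=2$, and to Brzezinski \cite{Brz} for $k\geq3$. The latter is Gaussian. The endpoint $q=-k$ of Theorem \ref{thm:main} gives the exact maximum.

\begin{corollary}
For all $k,n\geq2$, the volume of $(\B^k)^n\cap H_a$ is maximised at $a=\frac1{\sqrt2}(1,1,0,\dots,0)$ or at $a=\frac1{\sqrt n}(1,\dots,1)$.
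\end{corollary}

Both alternatives occur. For $k=3$, the values of $\E|S_n|^{-3}$ at $n=2,3,\infty$ are $2.82..$, $2.43..$ and $2.97..$, respectively.

\section{Proofs of the main results}

\subsection{Some background}
Put
\[
\nu=\frac d2\geq2,\qquad \alpha=-\frac q2,\qquad \delta=\alpha+2-\nu .
\]
By the known results above, it suffices to prove Theorem \ref{thm:main} for $0<\delta\leq1$, and Theorem \ref{thm:all} for $1<\delta<\frac32$ and large $d$. We have to maximise the continuous function
\[
F(x)=\E\Big|\sum_{k=1}^n\sqrt{x_k}\,\xi_k\Big|^{-2\alpha}
\]
over the simplex $\{x\in\R^n_+:\sum x_k=1\}$. It is homogeneous of degree $-\alpha$. We write $F_i$ and $F_{ij}$ for its partial derivatives, and $(a)_j$ for the rising factorial.

For $\mu\in\{\nu,\nu+1,\dots\}$, let
\[
\phi_\mu(s)=\sum_{j\geq0}\frac{(-s)^j}{j!(\mu)_j}=\Gamma(\mu)s^{(1-\mu)/2}J_{\mu-1}(2\sqrt s),\qquad \phi=\phi_\nu,\qquad\psi=\phi^2 .
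\]
Then $\phi_\mu(u|t|^2/4)$ is the characteristic function of the uniform law on the sphere of radius $\sqrt u$ in $\R^{2\mu}$. For $\mu=\nu+1$ it is also that of the ball of this radius in $\R^d$. The power series gives
\begin{equation}\label{eq:phi}
\phi_\mu'=-\frac{\phi_{\mu+1}}{\mu},\qquad s\phi_\mu''+\mu\phi_\mu'+\phi_\mu=0,\qquad \phi_{\mu+1}(s)=\mu\int_0^1r^{\mu-1}\phi_\mu(rs)\,\dd r .
\end{equation}
We write $\sD_t=t\partial_t$, and omit the subscript for functions of one variable. From \eqref{eq:phi} we get $\sD\phi_{\nu+1}=\nu(\phi-\phi_{\nu+1})$, and then the classical third order equation for the square of a Bessel function,
\begin{equation}\label{eq:psi}
(\sD+\nu)(\sD+2\nu-1)\psi'=-4\big(\sD+\nu-\tfrac12\big)\psi .
\end{equation}

The variable $\theta=\langle\xi_1,\xi_2\rangle$ has density $\varrho$ proportional to $(1-\theta^2)_+^\kappa$, where $\kappa=\nu-\frac32>0$. By rotational invariance,
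\begin{equation}\label{eq:prod}
\phi(a^2s)\phi(b^2s)=\E\,\phi\big((a^2+b^2+2ab\theta)s\big),
\end{equation}
and likewise for each $\phi_\mu$, with $\theta$ taken in dimension $2\mu$. Put
\[
\cI[\Psi]=\frac{\Gamma(\nu-\alpha)}{\Gamma(\nu)\Gamma(\alpha)}\int_0^\infty\Psi(s)s^{\alpha-1}\dd s .
\]
By a formula of Gorin and Favorov \cite{GF} (see \cite[Corollary 5]{CST}), a random vector $X$ in $\R^d$ with characteristic function $\Psi(|t|^2/4)$ has $\E|X|^{-2\alpha}=\cI[\Psi]$ whenever this integral converges absolutely. We have $s^j\phi^{(j)}(s)=O(s^{j/2+1/4-\nu/2})$ as $s\to\infty$. Hence
\[
F(x)=\cI\Big[\prod_{k}\phi(x_ks)\Big]
\]
as soon as two coordinates are positive. If at least three are positive, we may differentiate under the integral with respect to the positive coordinates once, and twice if $\delta\leq1$.

Let $\cP_\mu$ be the cone of functions $\int\phi_\mu(us)\,\sigma(\dd u)$, where $\sigma$ is a finite positive measure with compact support in $[0,\infty)$. By \eqref{eq:prod} it is closed under products. By \eqref{eq:phi}, $\cP_{\mu+1}\subset\cP_\mu$, and $\Psi\in\cP_\mu$ implies $-\Psi'\in\cP_{\mu+1}$.

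\begin{lemma}\label{lm:pos}
Let $\Psi\in\cP_\mu$, $j\geq0$ and $\alpha+j\leq\mu$. Then $\cI[s^je^{-\varepsilon s}\Psi]\geq0$ for $\varepsilon>0$, and also for $\varepsilon=0$ if the integral converges absolutely.
\end{lemma}
\begin{proof}
For $0<z\leq\mu$, termwise integration and Kummer's transformation give
\[
\int_0^\infty\phi_\mu(us)e^{-\varepsilon s}s^{z-1}\dd s=\Gamma(z)\varepsilon^{-z}e^{-u/\varepsilon}{}_1F_1(\mu-z;\mu;u/\varepsilon)>0.\qedhere
\]
\end{proof}

As in the Schur-convexity arguments of \cite{BC,KK}, fix $a^2+b^2$ and differentiate \eqref{eq:prod} in $\tau=2ab$. After an integration by parts in $\theta$,
\begin{equation}\label{eq:K}
\begin{split}
\partial_\tau\big[\phi(a^2s)\phi(b^2s)\big]&=\frac{\tau s^2K_{a,b}(s)}{(d-1)\nu(\nu+1)},\\
K_{a,b}(s)&=\E\,(1-\theta^2)\phi_{\nu+2}\big((a^2+b^2+\tau\theta)s\big).
\end{split}
\end{equation}
Together with Lemma \ref{lm:pos}, this gives the following criterion.

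\begin{corollary}\label{cor:avg}
Let $\delta\leq1$ and let $x$ have at least two positive coordinates. Suppose that $K_{a,b}(s)\prod_{k\neq i,j}\phi(x_ks)\in\cP_{\nu+1}$ whenever $(a^2,b^2)$ is an interior point of the segment from $(x_i,x_j)$ to $(x_j,x_i)$. Then replacing $x_i$ and $x_j$ by their mean does not decrease $F$.
\end{corollary}
\begin{proof}
The integral $\cI[e^{-\varepsilon s}\prod\phi(x_ks)]$ is nondecreasing in $\tau$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
The product in Corollary \ref{cor:avg} always lies in $\cP_\nu$, which accounts for Schur-monotonicity when $\delta\leq0$. We show that it lies in $\cP_{\nu+1}$ for suitably chosen pairs. This gives the first two steps.

\emph{Step 1: Some maximiser is proportional to $(1,1,y,\dots,y)$ with $0\leq y\leq1$.}

It remains to exclude $0<y<1$ for this maximiser. Put $m=n-2$ and $v=my$.

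\emph{Step 2: If $m\geq3$, then $y<\frac12$.}

First order conditions cannot be expected to finish the proof; compare the non-diagonal critical sections of the cube in \cite{AG}. We use second order conditions in Step 3 and global maximality afterwards.

\emph{Step 3: If $m\geq2$, then $v\geq\frac{2\delta}{2\nu-\delta}$.}

\emph{Step 4: The case $m\geq2$ is impossible.}

\emph{Step 5: The case $m=1$ is impossible.}

\subsection{Outline of the proof of Theorem \ref{thm:all}}
For large $d$, Lemma \ref{lm:star} below shows that a maximiser either is close to $(\frac12,\frac12,0,\dots,0)$ or has three almost equal leading coordinates. In the first case we compare it with two and with three equal weights. In the second, the oscillating part of the Fourier integral is negligible, and all coordinates must be equal.

\section{Ancillary results}

\subsection{A reflection property}
For a compactly supported $f\colon(0,\infty)\to[0,\infty]$ with $\int f(\sqrt u)\,\dd u<\infty$, let
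\[
\hat f(s)=\int_0^\infty f(\sqrt u)\phi_{\nu+1}(us)\,\dd u .
\]
Let $\cM(c)$ be the cone of those $\hat f$ for which
\begin{equation}\label{eq:refl}
f(r)\leq f(r')\qquad\text{whenever }0<r\leq r',\quad r+r'\leq2c .
\end{equation}
Thus $\cM(c)\subset\cM(c')\subset\cP_{\nu+1}$ for $c'\leq c$. In the next two proofs $c=1$, the numbers $r,r'$ are as in \eqref{eq:refl}, and $u=r^2$, $u'=r'^2$. Note that $u+u'\leq4$.

\begin{lemma}\label{lm:inv}
(a) If $L\geq c$, then $\phi_{\nu+1}(L^2s)\phi(c^2s)\in\cM(c)$.

(b) If $\Psi\in\cM(c)$, then $\Psi(s)\phi(c^2s)\in\cM(c)$.
\end{lemma}
\begin{proof}
By scaling, let $c=1$.

(a) Differentiating \eqref{eq:prod} gives
\[
\phi_{\nu+1}(L^2s)\phi(s)=\E\,(1+\theta/L)\phi_{\nu+1}\big((L^2+1+2L\theta)s\big).
\]
This is $\hat f$ with $f(r)=\frac1{2L}(1+t/L)\varrho(t)$, where $t=(u-L^2-1)/(2L)$. The corresponding $t'$ satisfies $t\leq t'$ and $t+t'\leq0$. Hence $|t'|\leq|t|$, and \eqref{eq:refl} follows.

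(b) Let $\Psi=\hat f$. On $(0,2)$ we have $f(r)\geq f(\min\{r,2-r\})$, and the latter function is symmetric and unimodal about $1$. So, almost everywhere, $f$ is the sum of a nonnegative function supported in $[1,\infty)$ and a mixture of indicators of intervals $(L,L')=(1-h,1+h)$, $0<h\leq1$. By (a), it suffices to treat one such indicator.

Then $\hat f(s)=\frac\nu s[\phi(L^2s)-\phi(L'^2s)]$. We have $L^2+1+2L\theta=h^2+2L(1+\theta)$, and the same for $L'$. So \eqref{eq:prod} gives $\hat f\phi=\hat g$, where
\[
g(r)=\mathbb P\big(2L(1+\theta)<r^2-h^2<2L'(1+\theta)\big).
\]
As $g(r)=0$ for $r\leq h$, assume $h<r\leq1$, and put $w=u-h^2$, $w'=u'-h^2$. Then $g(r)$ is the probability that $1+\theta$ lies in $I=(\frac w{2L'},\frac w{2L})$. The interval for $r'$ contains the translate $I'$ of $I$ with left endpoint $\frac{w'}{2L'}$. The midpoints of $I$ and $I'$ add up to
\[
\frac w{2L}+\frac{w'}{2L'}\leq\frac{r^2-h^2}{2L}+\frac{(2-r)^2-h^2}{2L'}\leq2 .
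\]
Indeed, the middle expression is convex in $r$, equals $2L/L'$ at $r=h$ and equals $1$ at $r=1$. Since $I'$ is a right translate of $I$, its midpoint is at least as close to $1$. The density of $1+\theta$ is symmetric and unimodal about $1$, so $g(r)\leq g(r')$.
\end{proof}

\begin{lemma}\label{lm:base}
For $a\geq b>0$, the functions $\psi(b^2s)$ and $K_{a,b}(s)$ belong to $\cM(b)$.
\end{lemma}
\begin{proof}
By \eqref{eq:prod}, $\psi(s)$ is a multiple of $\int_0^4(u(4-u))^\kappa\phi(us)\,\dd u$. Integrate by parts using $\nu u^{\nu-1}\phi(us)=\partial_u[u^\nu\phi_{\nu+1}(us)]$. We get $\psi=\hat f$ with $f(r)$ a multiple of
\[
\big(u(4-u)\big)^\kappa\Big(\frac12+\frac{\kappa u}{4-u}\Big),\qquad 0<u<4 .
\]
Neither factor decreases when $u$ is replaced by $u'$. So $\psi\in\cM(1)$, and we rescale.

For $K_{a,b}$, scale so that $a+b=2$. As $b\leq1$, it suffices to show that $K_{a,b}\in\cM(1)$. With $h=a-b$, the last formula in \eqref{eq:phi} shows that $K_{a,b}$ is a multiple of $\hat f_h$, where
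\[
f_h(r)=u^\nu\int_u^4(1-h^2/U)_+^{\kappa+1}\,U^{-3/2}(4-U)^{\kappa+1}\dd U,\qquad 0<u<4 .
\]
The first factor of the integrand is nondecreasing in $U$, so $f_h/f_0$ is nondecreasing. It remains to consider $h=0$. The substitution $t=u(4-U)$ gives
\[
f_0(r)=\int_0^\infty t^\kappa g_u(t)\,\dd t,\qquad g_u(t)=\frac{tu}{(4u-t)^{3/2}}\mathbf 1_{\{t<u(4-u)\}},
\]
and $\int g_u=2r^2(2-r)^2$. Let $t_0=u(4-u)$. Since $u(4u-t)^{-3/2}$ decreases in $u$, the difference $g_{u'}-g_u$ is nonpositive on $(0,t_0)$. It is nonnegative on $(t_0,\infty)$. Therefore
\[
f_0(r')-f_0(r)\geq2t_0^\kappa\big[r'^2(2-r')^2-r^2(2-r)^2\big]\geq0.\qedhere
\]
\end{proof}

Applying Lemma \ref{lm:inv}(b) to the weights in decreasing order, we obtain the following.

\begin{corollary}\label{cor:cone}
Let $a\geq b>0$ and let $\Theta(s)=\prod_k\phi(x_ks)$ with $0\leq x_k\leq b^2$. Then $\cP_{\nu+1}$ contains
\[
K_{a,b}(s)\Theta(s),\qquad \psi(b^2s)\Theta(s),\qquad \phi_{\nu+1}(b^2s)\phi(b^2s)\Theta(s).
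\]
\end{corollary}

The second assertion says that a spherical sum has a radially nonincreasing density whenever its two largest weights are equal. We need one more such case.

\begin{lemma}\label{lm:triple}
If $1\leq a^2\leq2$, then $\phi(a^2s)\psi(s)\in\cP_{\nu+1}$.
\end{lemma}
\begin{proof}
Let $X=a_1\xi_1+a_2\xi_2+a_3\xi_3$ and $\theta_{ij}=\langle\xi_i,\xi_j\rangle$. For a smooth $g\geq0$, let $A(a_1,a_2,a_3)=\E g(|X|^2)$. The conditional expectation given $\theta_{ij}$ depends on $a_i,a_j,\theta_{ij}$ only through $a_i^2+a_j^2+2a_ia_j\theta_{ij}$. So $\partial_j\pm\partial_i$ acts on it as $\frac{a_j\pm a_i}{a_ia_j}(1\pm\theta_{ij})\partial_{\theta_{ij}}$. Integrating by parts,
\[
(\partial_j\pm\partial_i)A=\Big(\frac1{a_j}\pm\frac1{a_i}\Big)\E\Big[g(|X|^2)\Big(\frac{2\kappa}{1\mp\theta_{ij}}-2\kappa-1\Big)\Big].
\]
At the point $(a,1,1)$, with $a>0$, write $a\partial_1+\partial_2+\partial_3$ as
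\[
\sum_{j=2,3}\Big[\frac{a(a+1)}4(\partial_j+\partial_1)+\frac{a(a-1)}4(\partial_j-\partial_1)\Big]+\Big(1-\frac{a^2}2\Big)(\partial_2+\partial_3).
\]
Since $d=2\kappa+3$, we obtain $dA+\sum a_i\partial_iA=2\kappa\,\E[g(|X|^2)(Y-2)]$, where
\[
Y=\sum_{j=2,3}\Big[\frac{(a+1)^2}{4(1-\theta_{1j})}+\frac{(a-1)^2}{4(1+\theta_{1j})}\Big]+\frac{2-a^2}{1-\theta_{23}} .
\]
Let $t=(\theta_{12}+\theta_{13})/2$. From $4t^2\leq|\xi_2+\xi_3|^2$ we get $1-\theta_{23}\leq2(1-t^2)$. The bracket is convex in $\theta_{1j}$, so
\[
Y\geq\frac{a^2+1+2at}{1-t^2}+\frac{2-a^2}{2(1-t^2)}=2+\frac{(a+2t)^2}{2(1-t^2)}\geq2 .
\]
Thus $\operatorname{div}(g(|z|^2)z)$ has nonnegative integral against the law of $X$ for every $g\geq0$. This means that the density of $X$ is radially nonincreasing, so it is a mixture of uniform densities on balls.
\end{proof}

\subsection{A condition satisfied by every maximiser}
Put
\[
R_j=\frac{2^j(\nu+1)_j}{(2\nu+1)_j}=\prod_{i=1}^j\frac{2\nu+2i}{2\nu+i}.
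\]
In the next proof, and again in Step 3, one sphere is replaced by a ball. This device also appears in \cite{TT}.

\begin{lemma}\label{lm:star}
Let $0<\delta<\frac32$. If $x_1\geq\dots\geq x_n$ maximises $F$ on the simplex and $x_3>0$, then
\[
\sum_{j\geq1}\frac{(\alpha+1)_j}{(\nu+1)_j}x_1^j\sum_{k\geq2}x_k\Big(R_j(x_k/x_1)^{j/2}-1\Big)\geq0 .
\]
\end{lemma}
\begin{proof}
Discard the zero coordinates. Maximality says that $F(z)\leq F(x)(\sum z_k)^{-\alpha}$ for all $z$. Let
\[
\tilde F(x)=\cI\Big[\phi_{\nu+1}(x_1s)\prod_{k\geq2}\phi(x_ks)\Big]=\nu\int_0^1r^{\nu-1}F(rx_1,x_2,\dots)\,\dd r
\]
and $B_k=-\partial_k\tilde F(x)$. Since $x_1\partial_1\tilde F=\nu(F-\tilde F)$, Euler's identity gives $\sum_{k\geq2}x_kB_k=\nu F-(\nu-\alpha)\tilde F$. Bounding $\tilde F$ by maximality and integrating by parts,
\begin{equation}\label{eq:Blow}
\sum_{k\geq2}x_kB_k\geq\alpha F(x)(1-x_1)\,\nu\int_0^1r^{\nu-1}\big(1-(1-r)x_1\big)^{-\alpha-1}\dd r .
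\end{equation}

Fix $k\geq2$, and put $a=\sqrt{x_1}$, $b=\sqrt{x_k}$, $\tau=2ab$. Define $a_r,b_r\geq0$ by $a_r-b_r=a-b$ and $a_rb_r=rab$, so that $a_r^2+b_r^2=a^2+b^2-(1-r)\tau$. Let
\[
\chi_r(s)=\phi(a_r^2s)\phi(b_r^2s)=\E\,\phi\big(((a-b)^2+r\tau(1+\theta))s\big).
\]
Under the weight $1+\theta$, the variable $\frac{1+\theta}2$ is $\mathrm{Beta}(\nu+\frac12,\nu-\frac12)$. Its product with an independent $\mathrm{Beta}(d,1)$ variable is $\mathrm{Beta}(\nu+\frac12,\nu+\frac12)$, which is the law of $\frac{1+\theta}2$ in dimension $d+2$. So \eqref{eq:prod} for $\phi_{\nu+1}$ yields
\[
\frac{\tau s}\nu\phi_{\nu+1}(a^2s)\phi_{\nu+1}(b^2s)=-d\int_0^1r^{d-1}\partial_r\chi_r\,\dd r=d\Big[(d-1)\int_0^1r^{d-2}\chi_r\,\dd r-\chi_1\Big].
\]
Multiply by the remaining factors $\phi(x_is)$ and apply $\cI$. The left side becomes $\tau B_k$. The bracket becomes an average of values of $F$, minus $F(x)$. Bounding these values by maximality and integrating by parts,
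\begin{equation}\label{eq:Bup}
B_k\leq\alpha F(x)\,d\int_0^1r^{d-1}\big(1-(1-r)\tau\big)^{-\alpha-1}\dd r .
\end{equation}
Combine \eqref{eq:Blow} with \eqref{eq:Bup}, and use
\[
\mu\int_0^1r^{\mu-1}\big(1-(1-r)z\big)^{-\alpha-1}\dd r=\sum_{j\geq0}\frac{(\alpha+1)_j}{(\mu+1)_j}z^j,\qquad0\leq z<1.\qedhere
\]
\end{proof}

\subsection{Two numerical bounds}
In this subsection $0<\delta\leq1$.

\begin{lemma}\label{lm:J}
Let $v_0=\frac{2\delta}{2\nu-\delta}$ and $J(v)=\int_0^1r^{\nu-1/2}w^{-\nu-\delta}\dd r$, where $w=\frac{2r+v}{2+v}$. Then
\[
J(v)<2-v\ \text{ on }[v_0,1],\qquad J(v)<\min\Big\{2-\frac{2v}3,\,2-\frac{v^2}2\Big\}\ \text{ on }\big[v_0,\tfrac32\big].
\]
\end{lemma}
\begin{proof}
The function $J$ is convex, both bounds are concave, and on $[v_0,1]$ the first implies the second. So it suffices to check that $J(v_0)<2-v_0$, $J(1)<1$ and $J(\frac32)<\frac78$. As $r\leq w\leq1$,
\begin{equation}\label{eq:w}
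r^{\nu-1/2}w^{-\nu-\delta}\leq r^{3/2}w^{-3}.
\end{equation}
With $c=v/2$, this gives
\[
J(v)\leq(1+c)^3\Big[\frac3{4\sqrt c}\arctan\frac1{\sqrt c}-\frac{5+3c}{4(1+c)^2}\Big].
\]
The right side is $0.982..$ at $v=1$ and $0.806..$ at $v=\frac32$.

Next let $p=\nu/\delta$. The substitution $r=1/(1+t)$ and H\"older's inequality give
\[
J(v_0)=\int_0^\infty(1+t)^{\delta-3/2}\Big(1+\frac t{2p}\Big)^{-\delta(p+1)}\dd t\leq2\big(\E(1+T)^{-1/2}\big)^\delta,
\]
where $T\geq0$ has density $\frac12(1+\frac t{2p})^{-p-1}$. Since $\mathbb P(T>t)\geq e^{-t/2}$,
\[
\E(1+T)^{-1/2}\leq\sqrt e\int_1^\infty e^{-z^2/2}\dd z=0.655..<\tfrac23 .
\]
Thus $J(v_0)<2(\frac23)^\delta\leq2-\frac{2\delta}3\leq2-v_0$.
\end{proof}

\begin{lemma}\label{lm:N}
Let $v\geq\frac32$, $0\leq y\leq\min\{\frac v4,\frac12\}$ and $N_j=R_j(1+vy^{j/2})-(1+v)$. Then
\[
N_1+\sum_{j\geq2}\frac{(\alpha+2)_{j-1}}{(\nu+2)_{j-1}}\frac{N_j}{(2+v)^{j-1}}<0 .
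\]
\end{lemma}
\begin{proof}
The ratio of rising factorials is at most $\frac{\nu+1}{\nu+j}$. This fraction is nondecreasing in $\nu$, whereas
\[
\frac{\nu+1}{\nu+j}R_j=\frac{2\nu+2}{2\nu+1}\prod_{i=1}^{j-1}\frac{2\nu+2i}{2\nu+i+1}
\]
is decreasing in $\nu$. So it suffices to prove that $N_1+\sum_{j\geq2}\frac3{j+2}(N_j)_+(2+v)^{1-j}<0$ for $\nu=2$, when $R_j=\frac{12\cdot2^j}{(j+3)(j+4)}$.

Let $N_j^*$ be the value of $N_j$ at $(v,y)=(2,\frac12)$. Put $t_j=\frac3{j+2}N_j^*$ and $T(v)=\sum_{j\geq2}t_j(2+v)^{1-j}$. The numbers $t_j$, $j\geq2$, are positive. We have $t_j\leq2^{j-5}$ for $j\geq8$, and $t_2,\dots,t_7$ are at most
\[
0.15,\quad0.542,\quad1.072,\quad1.81,\quad2.88,\quad4.48 .
\]
Summing gives $T(2)<0.101$ and $T(\frac32)<0.14$. Moreover, $N_1^*<-0.102$.

If $v\geq2$, then $N_j\leq\frac{1+v}3N_j^*$ for every $j$. Our sum is then at most $\frac{1+v}3(N_1^*+T(2))<0$.

If $\frac32\leq v\leq2$, then $N_j\leq R_j(1+2^{-j}v^{1+j/2})-1-v$. For $j\geq2$ this bound increases with $v$, since its derivative is $\frac{6(j+2)}{(j+3)(j+4)}v^{j/2}-1\geq\frac15$. Hence $N_j\leq N_j^*$ for $j\geq2$, and our sum is at most $\frac15+\frac35v^{3/2}-v+T(v)$. This function is convex. It is less than $-0.19+0.14$ at $v=\frac32$, and less than $-0.102+0.101$ at $v=2$.
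\end{proof}

\section{End of the proof of Theorem \ref{thm:main}}

Let $0<\delta\leq1$. Among the maximisers of $F$ on the simplex, choose one with the least $\sum x_k^2$, ordered so that $x_1\geq\dots\geq x_n$. By Jensen's inequality, $F(\frac12,\frac12,0,\dots)>1=F(1,0,\dots)$, so $x_2>0$. By our choice, any pair of coordinates to which Corollary \ref{cor:avg} applies must be equal.

\subsection{Steps 1 and 2: Averaging}
The first function in Corollary \ref{cor:cone} shows that Corollary \ref{cor:avg} applies to the pair $(1,2)$. So $x_1=x_2$. The second function, multiplied by $K_{a,b}\in\cP_{\nu+1}$, shows that it then applies to every pair $i,j\geq3$. This proves Step 1.

From now on we rescale to $x=(1,1,y,\dots,y)$ and suppose that $m\geq1$ and $0<y<1$. If $m\geq3$ and $y\geq\frac12$, then for $a^2,b^2\geq y$,
\[
\big[K_{a,b}(s)\phi(ys)^{m-3}\big]\cdot\big[\phi(s)\psi(ys)\big]\in\cP_{\nu+1}
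\]
by Corollary \ref{cor:cone} and Lemma \ref{lm:triple}. So Corollary \ref{cor:avg} applies to the pair $(1,3)$, a contradiction. This proves Step 2.

\subsection{Step 3: Second order conditions}
The function $H(z)=F(x)\big(\frac{\sum z_k}{2+v}\big)^{-\alpha}$ dominates $F$ and touches it at $x$. At this point all its first partial derivatives equal $-\lambda$ and all its second ones equal $\Lambda$, where
\[
\lambda=\frac{\alpha F(x)}{2+v},\qquad\Lambda=\frac{(\alpha+1)\lambda}{2+v}.
\]
In particular $F_i(x)=-\lambda$ for all $i$. Let $\omega(s)=\phi(s/m)^m\in\cP_\nu$ and
\[
\Phi(r,t)=F\Big(r,r,\frac tm,\dots,\frac tm\Big)=\cI[\psi(rs)\omega(ts)],\qquad M=\Phi_{tt}(1,v).
\]
Lemma \ref{lm:pos}, applied to $\psi(s)\omega''(vs)\in\cP_{\nu+1}$, and maximality give
\begin{equation}\label{eq:M}
0\leq M\leq\Lambda .
\end{equation}

Let $m\geq2$. Put $P=\phi\phi_{\nu+1}=-\frac\nu2\psi'$, which lies in $\cP_{\nu+2}$, and $B(r,t)=-\cI[sP(rs)\omega'(ts)]$. Like $\Phi$, this may be differentiated twice under the integral. Both $\omega''$ and $-\omega'''$ lie in $\cP_{\nu+2}$, and $\alpha+3\leq\nu+2$. So Lemma \ref{lm:pos} gives $B_t\leq0\leq B_{tt}$. Moreover, $\lambda=-F_1(x)=\frac1\nu\cI[sP(s)\omega(vs)]$. The differential equation in \eqref{eq:phi}, Corollary \ref{cor:cone} and Lemma \ref{lm:pos} then give
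\[
B(1,v)-\lambda=\frac y\nu\,\cI\big[s^2P(s)\phi(ys)^{m-1}\phi''(ys)\big]\geq0 .
\]
By \eqref{eq:psi},
\[
(\sD_r+\nu)(\sD_r+2\nu-1)B=-2\nu\big(\sD_r+\nu-\tfrac12\big)\Phi_t .
\]
Both $B$ and $\Phi_t$ are homogeneous of degree $-\alpha-1$, so we may replace $\sD_r$ by $-\alpha-1-\sD_t$. Put
\[
\eta=\nu-1-\alpha\geq0,\qquad\zeta=2\nu-2-\alpha\geq1 .
\]
At $(1,v)$ we get
\[
2\nu\big[(\eta-\tfrac12)\lambda+vM\big]=\eta\zeta B-(\eta+\zeta-1)vB_t+v^2B_{tt}\geq\eta\zeta\lambda .
\]
Since $\eta\zeta-2\nu\eta+\nu=\delta(\alpha+1)$, this reads $2\nu vM\geq\delta(2+v)\Lambda$. With \eqref{eq:M}, it gives $v\geq v_0$.

\subsection{Step 4: Global maximality}
Let $m\geq2$. Put $\Delta(r)=(F_{12}-F_{11})(r,r,y,\dots,y)$ and $\tilde\Delta=(F_{34}-F_{33})(x)$. Maximality in the direction $e_3-e_4$ gives $\tilde\Delta\geq0$. By \eqref{eq:phi}, $x_iF_{ii}+\nu F_i$ does not depend on $i$, so $F_{11}=yF_{33}$ at $x$. At this point we also have
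\[
M=F_{33}+\frac{m-1}m\tilde\Delta,\qquad F_{11}+\frac{\Delta(1)}2=\frac{\Phi_{rr}}4=\Big(1-\frac{v^2}4\Big)\Lambda+\frac{v^2}4M .
\]
The last equality follows from Euler's identity for $\Phi_r$ and $\Phi_t$. Combining these with \eqref{eq:M},
\begin{equation}\label{eq:Dlow}
\begin{split}
\frac{\Delta(1)}2-\frac{m-1}my\tilde\Delta&=\Big(1-\frac{v^2}4\Big)\Lambda+\Big(\frac{v^2}4-y\Big)M\\
&\geq\Lambda\min\Big\{1-y,\,1-\frac{v^2}4\Big\}.
\end{split}
\end{equation}

For a bound in the other direction, let $T=\phi'^2-\phi\phi''$. By \eqref{eq:phi}, $(\sD+\nu+\frac12)T=\frac14\psi''$. As $\Delta(r)=\cI[s^2T(rs)\omega(vs)]$, this gives
\[
\big(r^{\nu+1/2}\Delta(r)\big)'=\tfrac14r^{\nu-1/2}\Phi_{rr}(r,v).
\]
Let $w=\frac{2r+v}{2+v}$ and $u(r)=F(x)w^{-\alpha}-\Phi(r,v)$. Then $u\geq0$ and $u(1)=u'(1)=0$. Let $r_0\in[0,1)$ be either $0$ or a zero of $u$. Two integrations by parts give
\[
\int_{r_0}^1r^{\nu-1/2}u''\,\dd r=\big(\nu-\tfrac12\big)\big(\nu-\tfrac32\big)\int_{r_0}^1r^{\nu-5/2}u\,\dd r\geq0 .
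\]
No boundary terms arise at $0$. Indeed, $\psi$, $s\psi'$, $s^2\psi''$ and $s^2T$ are bounded and $\cI[|\omega|]<\infty$, so $u$, $ru'$, $r^2u''$ and $r^2\Delta$ are bounded. Consequently,
\begin{equation}\label{eq:Dup}
\Delta(1)-r_0^{\nu+1/2}\Delta(r_0)\leq\Lambda\int_{r_0}^1r^{\nu-1/2}w^{-\nu-\delta}\dd r ,
\end{equation}
where the second term is absent if $r_0=0$.

\emph{Case 1: $m=2$ and $v\leq1$, or $m\geq3$ and $v\leq\frac32$.} Inequalities \eqref{eq:Dlow} and \eqref{eq:Dup} with $r_0=0$ give $J(v)\geq\min\{2-2v/m,\,2-v^2/2\}$. Since $v\geq v_0$, this contradicts Lemma \ref{lm:J}.

\emph{Case 2: $m=2$ and $v>1$.} Here $y>\frac12$. The vector $(y^2,y^2,y,y)$ is a multiple of a permutation of $x$. Hence $u(y^2)=0$ and $\Delta(y^2)=y^{-\alpha-2}\tilde\Delta$. Take $r_0=y^2$, so that $r_0^{\nu+1/2}\Delta(r_0)\leq y\tilde\Delta$. By \eqref{eq:Dlow}, \eqref{eq:Dup}, \eqref{eq:w} and $w=\frac{r+y}{1+y}\geq\frac{2\sqrt{ry}}{1+y}$,
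\[
2(1-y)\leq\int_{y^2}^1r^{3/2}w^{-3}\dd r\leq(1-y^2)\Big(\frac{1+y}{2\sqrt y}\Big)^3 .
\]
This says that $y^{3/8}\leq\frac{1+y}2$. That is false on $[\frac12,1)$ by concavity, because $2^{-3/8}>\frac34$.

\emph{Case 3: $m\geq3$ and $v>\frac32$.} By Step 2, $y<\frac12$. Hence $m\geq4$ and $y\leq\frac v4$. Lemma \ref{lm:star}, applied to $x/(2+v)$, says that the sum in Lemma \ref{lm:N} is nonnegative. This is a contradiction.

\subsection{Step 5: Three summands}
Let $m=1$ and $G(t)=\Phi(1,t)=F(1,1,t)$. By \eqref{eq:phi} and \eqref{eq:psi}, in the sense of distributions,
\[
(\sD_r+\nu)(\sD_r+2\nu-1)\Phi_r=4\big(\sD_r+\nu-\tfrac12\big)(t\Phi_{tt}+\nu\Phi_t).
\]
By homogeneity this becomes $\mathcal LG=0$, where $\mathcal L=Q_0(\sD)-tQ_1(\sD)$ and
\[
Q_0(\sigma)=4\sigma(\sigma+\nu-1)\big(\sigma-\eta-\tfrac12\big),\qquad Q_1(\sigma)=(\sigma+\alpha)(\sigma-\eta)(\sigma-\zeta).
\]
The leading coefficient of $\mathcal L$ is $t^3(4-t)$, so $G$ is smooth on $(0,4)$.

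Let $h(t)=H(1,1,t)$, a multiple of $(2+t)^{-\alpha}$, and let $u=h-G\geq0$. With $z=\frac2{2+t}$, a direct computation gives
\[
\mathcal Lu=\mathcal Lh=-\alpha(\alpha+1)tzh\cdot\big[2\nu-1-(2\alpha+3+3\nu)z+3(\alpha+2)z^2\big].
\]
The bracket equals $\delta$ at $z=1$ and $-\frac13$ at $z=\frac23$. Hence there is $t_0\in(0,1)$ such that $\mathcal Lu<0$ on $(0,t_0)$ and $\mathcal Lu>0$ on $(t_0,1]$.

For a root $\sigma$ of $Q_0$, define by division of polynomials
\[
\mathcal B_\sigma=\frac{Q_0(\sD)}{\sD-\sigma}-t\,\frac{Q_1(\sD)-Q_1(\sigma-1)}{\sD-\sigma+1}.
\]
This is a second order operator with leading term $t^2(4-t)\partial_t^2$, and
\begin{equation}\label{eq:Lag}
\sD\big(t^{-\sigma}\mathcal B_\sigma u\big)=t^{-\sigma}\big(\mathcal Lu+Q_1(\sigma-1)tu\big).
\end{equation}
Since $u(y)=u'(y)=0\leq u''(y)$, we have $\mathcal B_\sigma u(y)\geq0$.

\emph{Case 1: $y\leq t_0$.} Take $\sigma=1-\nu$, so that $Q_1(\sigma-1)<0$. By \eqref{eq:Lag}, $t^{\nu-1}\mathcal B_\sigma u$ strictly decreases on $(0,y]$. For $j\leq2$ we have $|\sD^j\phi(s)|\leq C(1+s)^{1/4}$, and $\psi(s)s^{\alpha-1}=O(s^{-3/2})$ at infinity. So $\sD^jG$ is bounded on $(0,1]$, and $t^{\nu-1}\mathcal B_\sigma u\to0$ as $t\to0$. Thus $\mathcal B_\sigma u(y)<0$, a contradiction.

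\emph{Case 2: $y>t_0$.} Take $\sigma=\eta+\frac12$, so that $Q_1(\sigma-1)=\frac12(\nu-\frac32)(\nu-\frac12)>0$. By \eqref{eq:Lag}, $\mathcal B_\sigma u>0$ on $(y,1]$. The maximum of $u/h$ over $[y,1]$ is attained at some $t_1\in(y,1]$. There $(u/h)'=0$; if $t_1=1$, this holds because $G'(1)=-\alpha G(1)/3$ by symmetry and homogeneity. Hence also $(u/h)''(t_1)\leq0$. At $t_1$ we therefore have
\[
\mathcal B_\sigma u\leq\frac uh\,\mathcal B_\sigma h=tu\Big[\alpha(\alpha+1)z(2-3z)-\frac{\alpha z}2-\frac{2\nu-1}4\Big]\leq0,
\]
as $z\geq\frac23$. This is again a contradiction.

So $y\in\{0,1\}$, which proves Theorem \ref{thm:main}.\hfill$\square$

\section{End of the proof of Theorem \ref{thm:all}}

Let $1<\delta<\frac32$ and let $\nu$ be larger than a suitable absolute constant. Below, $c,C>0$ denote absolute constants.

By Lemma 13 of \cite{CST}, the function $g(u)=\E|\xi_1+\sqrt u\,\xi_2|^{-2\alpha}$ equals ${}_2F_1(\alpha,\delta-1;\nu;u)$ on $[0,1]$. The coefficients of this series are positive and at most $(\frac12)_j/j!$. So $g$ is convex and increasing on $[0,1]$, with $g(0)=1$. Since $g(u)=u^{-\alpha}g(1/u)$, we get
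\begin{equation}\label{eq:g}
g(u)\leq\min\big\{g(1),|1-u|^{-1/2}\big\},\qquad u\geq0 .
\end{equation}
Let $x_1\geq\dots\geq x_n$ maximise $F$ on the simplex. Then
\[
F(x)=x_1^{-\alpha}\E g(U),\qquad U=\frac1{x_1}\Big|\sum_{k\geq2}\sqrt{x_k}\,\xi_k\Big|^2 .
\]
Two equal weights give the value $2^\alpha g(1)$, so \eqref{eq:g} forces $x_1\leq\frac12$. If only two coordinates are positive, we are done. Assume that $x_3>0$.

\subsection{The case $x_3<0.98x_1$}
We show that this case cannot occur. Since $2x_1\leq1$, Lemma \ref{lm:star} gives
\[
\frac{\alpha+1}{2\nu+1}\sum_{k\geq2}x_k\Big(1-\sqrt{x_k/x_1}\Big)\leq\sum_{j\geq1}\frac{(\alpha+1)_j}{(2\nu+1)_j}\Big(1-\frac1{R_j}\Big)\leq\sum_{j\geq1}\frac{(4)_j}{(8)_j}\frac{j^2}\nu=\frac C\nu .
\]
Hence $v=\sum_{k\geq3}x_k\leq C/\nu$. In particular $x_2\geq\frac14$ and $x_1^{-\alpha}\leq2^\alpha(1-v)^{-\alpha}\leq C2^\alpha$.

Let $Y=\sum_{k\geq3}\sqrt{x_k}\,\xi_k$. Given $Y$, the variable $U$ is distributed as a constant plus $2\sqrt{x_2}|Y|\theta/x_1$. Since $\theta$ is symmetric and unimodal, $\E|t+\theta|^{-1/2}\leq\E|\theta|^{-1/2}\leq C\nu^{1/4}$ for all real $t$. Theorem 1 of \cite{CST} gives $\E|Y|^{-1/2}\leq Cv^{-1/4}$. Thus
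\begin{equation}\label{eq:U}
\E|1-U|^{-1/2}\leq C(\nu/v)^{1/4}.
\end{equation}
On the other hand, comparison with three equal weights gives
\[
F(x)\geq3^\alpha\E g(2+2\theta)\geq3^\alpha\,\mathbb P\big(\theta\leq-\tfrac12\big)\geq c\cdot2.1^\alpha .
\]
So $\E g(U)\geq c\cdot1.05^\alpha$. By \eqref{eq:g} and \eqref{eq:U}, it follows that $g(1)\geq2$ and $v\leq C\nu\cdot1.05^{-4\alpha}$.

Using convexity on $[0,1]$, and $g(u)\leq g(1)/u$ for $u\geq1$, we now have
\[
g(u)\leq g(1)\big(1-\tfrac12\min\{|1-u|,1\}\big).
\]
Jensen's inequality and \eqref{eq:U} give $\E\min\{|1-U|,1\}\geq c\sqrt{v/\nu}$. Therefore
\[
F(x)\leq2^\alpha g(1)\exp\big(2\nu v-c\sqrt{v/\nu}\big)<2^\alpha g(1),
\]
because $v$ is positive and exponentially small in $\nu$. This contradicts maximality.

\subsection{The case $x_3\geq0.98x_1$}
Rescale so that $x_1=1$, and suppose that $y=x_n<1$. We show that $F_n>F_1$ at $x$, with a one-sided derivative if $y=0$. This contradicts maximality, so all coordinates are equal.

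Put $\bar\nu=\nu-1$ and $s_1=\bar\nu^2/4$. We use three classical facts \cite[9.1.60, 9.3.5, 9.5.14]{AS}: $|J_\mu|\leq1$ on $(0,\infty)$ for $\mu\geq0$, $J_{\bar\nu}(\bar\nu)\geq c\bar\nu^{-1/3}$, and the first positive zero of $J_{\bar\nu}$ exceeds $\bar\nu+\bar\nu^{1/3}$. In particular, all the $\phi_\mu$ are positive on $[0,s_1]$. By the product formula \cite[9.5.10]{AS}, $\ell_\mu=-\phi_\mu'/\phi_\mu$ is positive, increasing and convex up to the first zero of $\phi_\mu$.

By \eqref{eq:phi}, $1/\ell_\mu=\mu-s\ell_{\mu+1}$. Apply this twice and use $\ell_{\nu+2}\geq\frac1{\nu+2}$. At $s=0.96s_1$ we get, as $\nu\to\infty$,
\[
\frac{s\ell_\nu(s)}\nu\geq\frac{0.24}{1-0.24/0.76}-o(1)>0.35 .
\]
Define $\bar\phi=\phi$ on $[0,s_1]$ and $\bar\phi(s)=\phi(s_1)(s_1/s)^{\bar\nu/2}$ for $s\geq s_1$. Then $\bar\phi$ decreases, and
\begin{enumerate}
\item[(i)] $s^{0.35\nu}\bar\phi(s)$ decreases on $[0.96s_1,\infty)$;
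\item[(ii)] $|\phi^{(j)}|\leq\nu\bar\phi$ for $j=0,1,2$;
\item[(iii)] $|\phi(ts)|\leq\phi(ts_1)$ for $s\geq s_1$ and $0\leq t\leq1$.
\end{enumerate}
Indeed, (i) follows from the last display. For $s\geq s_1$, (ii) follows from $|\phi^{(j)}(s)|\leq\Gamma(\nu)s^{-\bar\nu/2}=\bar\phi(s)/J_{\bar\nu}(\bar\nu)$. It extends to $[0,s_1]$ because $|\phi'|/\phi=\ell_\nu$ and $\phi''/\phi=\ell_\nu\ell_{\nu+1}$ increase there. For (iii), note that $\phi$ decreases up to its first zero, and beyond that zero $|\phi|\leq\nu(1+\bar\nu^{-2/3})^{-\bar\nu}\phi(s_1)\leq\phi(s_1)$.

Let $\Psi(s)=\prod_k\phi(x_ks)$. The difference $F_n-F_1$ is a positive multiple of
\begin{equation}\label{eq:W}
\int_0^\infty W(s)\prod_{1<k<n}\phi(x_ks)\,s^{\alpha+1}\dd s,
\end{equation}
where
\[
W(s)=\frac{\phi(s)\phi'(ys)-\phi'(s)\phi(ys)}{(1-y)s}=\frac1{1-y}\int_y^1\big[\phi'(s)\phi'(ts)-\phi(s)\phi''(ts)\big]\dd t .
\]
If $y=0$, the decay of the three leading factors justifies the differentiation.

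On $[0,s_1]$, the convexity of $\ell_\nu$ gives $W(s)\geq\ell_\nu'(0)\phi(s)\phi(ys)$, where $\ell_\nu'(0)=\frac1{\nu^2(\nu+1)}$. By (i), applied to the three leading factors, $\Psi(s)\geq\Psi(s_1)(s_1/s)^{1.05\nu}$ on $[0.98s_1,s_1]$. So the part of \eqref{eq:W} over $[0,s_1]$ is at least
\[
\frac{\Psi(s_1)s_1^{\alpha+2}}{\nu^2(\nu+1)}\int_{0.98}^1t^{\alpha+1-1.05\nu}\dd t\geq e^{c\nu}\Psi(s_1)s_1^{\alpha+2}.
\]
For $s\geq s_1$, (ii) gives $|W(s)|\leq2\nu^2\bar\phi(s)\bar\phi(ys)$. Use (i) and (ii) for the three leading factors, and (iii) or the monotonicity of $\bar\phi$ for the others. The integrand in \eqref{eq:W} is then at most $2\nu^4\Psi(s_1)(s_1/s)^{1.05\nu}s^{\alpha+1}$ in absolute value. So the part over $[s_1,\infty)$ is at most $2\nu^4\Psi(s_1)s_1^{\alpha+2}$ in absolute value.

Hence \eqref{eq:W} is positive for large $\nu$, uniformly in $n$, $x$ and $\delta$. This proves Theorem \ref{thm:all}.\hfill$\square$

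\begin{thebibliography}{99}

\bibitem{AS} Abramowitz, M., Stegun, I. A., Handbook of mathematical functions. National Bureau of Standards, 1964.

\bibitem{AG} Ambrus, G., G\'argy\'an, B., Non-diagonal critical central sections of the cube. arXiv:2307.03792.

\bibitem{BC} Baernstein II, A., Culverhouse, R., Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions. Studia Math. 152 (2002), 231--248.

\bibitem{BE} Brazitikos, S., Eskenazis, A., The dimension-free threshold for maximal sections of $\ell_p$. arXiv:2611.07619.

\bibitem{Brz} Brzezinski, P., Volume estimates for sections of certain convex bodies. Math. Nachr. 286 (2013), 1726--1743.

\bibitem{CGT} Chasapis, G., Gurushankar, K., Tkocz, T., Sharp bounds on $p$-norms for sums of independent uniform random variables, $0<p<1$. arXiv:2105.14079.

\bibitem{CKT} Chasapis, G., K\"onig, H., Tkocz, T., From Ball's cube slicing inequality to Khinchin-type inequalities for negative moments. arXiv:2011.12251.

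\bibitem{CST} Chasapis, G., Singh, S., Tkocz, T., Haagerup's phase transition at polydisc slicing. Anal. PDE 17 (2024), 2509--2539. arXiv:2206.01026.

\bibitem{GF} Gorin, E. A., Favorov, S. Yu., Generalizations of Khinchin's inequality. Theory Probab. Appl. 35 (1990), 766--771.

\bibitem{Haa} Haagerup, U., The best constants in the Khintchine inequality. Studia Math. 70 (1981), 231--283.

\bibitem{Ko} K\"onig, H., On the best constants in the Khintchine inequality for Steinhaus variables. Israel J. Math. 203 (2014), 23--57.

\bibitem{KK} K\"onig, H., Kwapie\'n, S., Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. Positivity 5 (2001), 115--152.

\bibitem{LO} Lata\l a, R., Oleszkiewicz, K., A note on sums of independent uniformly distributed random variables. Colloq. Math. 68 (1995), 197--206.

\bibitem{OP} Oleszkiewicz, K., Pe\l czy\'nski, A., Polydisc slicing in $\mathbb C^n$. Studia Math. 142 (2000), 281--294.

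\bibitem{RTW} Rapaport, M., Tkocz, T., Wu, I., Negative moments of Steinhaus sums. arXiv:2512.09077.

\bibitem{TT} Tang, C., Tkocz, T., Szarek and Ball made simple. arXiv:2610.28384.

\end{thebibliography}

\end{document}
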